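\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Red}{\mathrm{Red}}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\out}{\deg^{\mathrm{out}}}
\newcommand{\Z}{\mathbb Z}

\title{The Reduced Divisor Map via a Single Finite Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Amini's theorem that the reduced representative of an
effective divisor class on a tropical curve is an integral affine function of
the base point. For a class of degree $d$, we cut each edge of a model into
$2d+1$ pieces, move the base point by one step, and reduce on the resulting
finite graph. Rescaling this one computation gives the reduced divisors at all
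nearby base points in the chosen direction. We then recover Amini's explicit
local formula and the existence of tropical Weierstrass points.
\end{abstract}

\maketitle

\section{Introduction}

An effective divisor $D$ on a tropical curve $\Gamma$ has, for each point $P$,
a distinguished representative $D_P$ in its linear system $|D|$, called
$P$-reduced. The main theorem of Amini's paper~\cite[Theorem~3]{A} states that
the map $P\mapsto D_P$ is integral affine. The purpose of this note is to give
a simpler proof. The idea is that being reduced does not depend on edge
lengths. So if we reduce once on a finite graph, and then let the vertices of
that graph slide along $\Gamma$ at integer speeds, the divisor stays reduced,
and we only have to arrange that its class does not change. The rest of this
section fixes the terminology. The theorem is proved in
Section~\ref{sec:main}, where we also compare the argument with earlier work.
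In Section~\ref{sec:appl}, which is not needed for that proof, we deduce the
explicit local description of the map given in~\cite{A} and the existence of
Weierstrass points.

\subsection{Tropical curves and their divisors}
As in~\cite{A}, a tropical curve $\Gamma$ is a compact connected metric graph
with arbitrary positive real edge lengths. We assume that it is not a point. A
model of $\Gamma$ is a finite graph with edge lengths $\ell_e$ whose
realization is $\Gamma$. All our models are simple, that is, they have no loops
or parallel edges. If $\vec u$ is a unit tangent vector at $P$ and $t\geq0$ is
small, $P+t\vec u$ denotes the point at distance $t$ from $P$ in the direction
$\vec u$.

A divisor is a finite sum $D=\sum_v D(v)(v)$ of points of $\Gamma$ with integer
coefficients. Its degree is $\sum_v D(v)$, and it is effective, written
$D\geq0$, if no coefficient is negative. A rational function $F$ is a
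continuous piecewise linear function with integer slopes and finitely many
pieces. The coefficient of $\div(F)$ at $v$ is the sum of the outgoing slopes
of $F$ at $v$. We write $D\sim D'$ if $D'-D=\div(F)$ for some $F$, and we set
$|D|=\{E\geq0 : E\sim D\}$. The rank $r(D)$ is $-1$ if $|D|$ is empty.
Otherwise it is the largest $r$ such that $|D-E|\neq\emptyset$ for all
effective $E$ of degree $r$.

\subsection{Reduced divisors on curves and on graphs}
A \emph{cut} is a non-empty closed connected subset $X$ of $\Gamma$. For
$v\in X$, let $\out_X(v)$ be the number of directions at $v$ which leave $X$.
The cut is \emph{saturated} for a divisor $E$ if $\out_X(v)\leq E(v)$ for all
$v\in\partial X$. The divisor $E$ is \emph{$P$-reduced} if it is non-negative
outside $P$ and every saturated cut contains $P$. The following standard result
is needed to define the map we study, and our proof of Amini's theorem quotes
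nothing else.

\begin{theorem}[see \cite{MZ,L1}]\label{thm:standard}
For every divisor $D$ and every $P\in\Gamma$, exactly one divisor $D_P\sim D$
is $P$-reduced. It is effective if and only if $r(D)\geq0$.
\end{theorem}

The same notions exist on a finite simple graph $H$~\cite{BN}. For
$f:V(H)\to\Z$, let $\Delta f$ be the divisor given by
\[
\Delta f(x)=\sum_{y\text{ adjacent to }x}\bigl(f(y)-f(x)\bigr).
\]
For $x\in A\subseteq V(H)$, let $\out_A(x)$ be the number of neighbors of $x$
outside $A$. Given an effective divisor $E$ supported on $V(H)$, a non-empty
set $A$ is \emph{saturated} if $\out_A(x)\leq E(x)$ for all $x\in A$, or
equivalently if $E+\Delta\mathbf 1_A\geq0$. We call $E$ \emph{$p$-reduced on
$H$} if every saturated set contains the vertex $p$. No lengths enter this
definition. We recall why it agrees with the previous one.

\begin{lemma}\label{lem:compare}
Let $H$ be a model of $\Gamma$, let $p\in V(H)$, and let $E\geq0$ be supported
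on $V(H)$. Then every saturated cut is a subgraph of $H$, and $E$ is
$p$-reduced on $\Gamma$ if and only if it is $p$-reduced on $H$.
\end{lemma}

\begin{proof}
The boundary of a saturated cut lies in the support of $E$, hence in $V(H)$. So
the cut is a subgraph, and its vertices form a saturated set. Conversely, each
component of the subgraph induced by a saturated set is a saturated cut.
\end{proof}

\section{The Map $\Red$ and Its Finite Model}\label{sec:main}

Throughout this section, $D$ is a divisor of degree $d$ with $r(D)\geq0$. We
view $|D|$ as a subset of the symmetric product
$\Gamma^{(d)}=\Gamma^d/\mathfrak S_d$.

\subsection{Integral affine maps to $|D|$}\label{sec:affine}
We recall the definitions of~\cite[Section~2]{A}; see also~\cite{GK,HMY}. Fix a
model of $\Gamma$ and orient its edges. Then $k$ unordered points on an edge
$e$ have coordinates $0\leq x_1\leq\dots\leq x_k\leq\ell_e$. The cells of
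$\Gamma^{(d)}$ are the products of such simplices, with $d$ coordinates in all,
and their faces. The cells of $|D|$ are the closures of the components of the
intersections of $|D|$ with the relative interiors of these. All cells carry
the lattice induced by $\Z^d$. A map $\psi:\Gamma\to|D|$ is \emph{integral
affine} if, for all $P$ and $\vec u$, the path $t\mapsto\psi(P+t\vec u)$ stays
in one cell for small $t\geq0$, and is affine there with derivative in the
lattice. Such a map is continuous.

For $\psi$ to be integral affine, it is enough that for all $P$ and $\vec u$ we
have
\begin{equation}\label{eq:criterion}
\psi(P+t\vec u)=\sum_{i=1}^d\,(v_i+k_it\,\vec w_i)
\qquad\text{for all small }t\geq0,
\end{equation}
where the points $v_i$, the unit tangent vectors $\vec w_i$ and the integers
$k_i\geq0$ do not depend on $t$. Indeed, the coordinates then have the form
$a_i\pm k_it$. Their order relative to each other and to the ends of the edges
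is the same for all small $t>0$, so the path stays in one cell.

\subsection{Moving the base point}
We can now state the theorem.

\begin{theorem}[Amini \cite{A}]\label{thm:main}
The map $\Red:\Gamma\to|D|\subseteq\Gamma^{(d)}$, $P\mapsto D_P$, is integral
affine. In particular, it is continuous.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] The proof in~\cite{A} constructs a candidate for $D_{P+t\vec u}$
from a maximal saturated cut. It then tests the candidate against an arbitrary
cut, distinguishing the ways in which that cut can meet the segments swept out
by the moving points. The version for metrized complexes
in~\cite[Theorem~A.4]{AB} relies on the same argument. The proof below needs
neither a candidate nor this case analysis. Continuity alone can also be
obtained from the description of $D_P$ as the minimizer of an energy, due to
Baker and Shokrieh~\cite[Appendix~A]{BS}; see also Luo~\cite{L2}. We know of no
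proof of integrality along those lines.
\item[(2)] Our tools are known. Parts (a) and (c) of Lemma~\ref{lem:finite}
are instances of the maximum principle and of the principle of least action in
chip-firing, cf.~\cite[Lemma~4.11]{BS}. Sliding the two-valent vertices of a
model while keeping all slopes is the method used by van Dobben de Bruyn, Smit
and van der Wegen~\cite[Section~3]{DSW}, following~\cite{DG,GK}, to move
divisors to rational points. What we add is the observation that one
subdivision, with one flat piece in each edge, serves all nearby base points in
a given direction at once.
\end{itemize}
\end{remark}

If $d=0$, then $|D|$ is a point, so we assume $d\geq1$. Fix $P$ and $\vec u$,
put $E=D_P$, and choose a model $G$ whose vertex set contains $P$ and the
support of $E$. Let $H$ be the finite graph obtained by replacing each edge of
$G$ with a path of $2d+1$ edges. We call the central edge of each path
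\emph{long}, and the other $2d$ edges \emph{short}. Let $q$ be the neighbor of
$P$ in $H$ in the direction $\vec u$, and set
\[
\mathcal S=\bigl\{\,f:V(H)\to\Z_{\geq0}\ :\ f(q)=0
\text{ and }E+\Delta f\geq0\,\bigr\}.
\]

\begin{lemma}\label{lem:finite}
Let $f\in\mathcal S$.
\begin{itemize}
\item[(a)] We have $0\leq f\leq f(P)\leq d$.
\item[(b)] The function $f$ is convex along each subdivided edge of $G$, and
takes the same value at the two ends of each long edge.
\item[(c)] If $f$ is maximal in $\mathcal S$ for the pointwise order, then
$E+\Delta f$ is $q$-reduced on $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $A$ be the set where $f$ attains its maximum. For $x\in A$ we have
$\out_A(x)\leq-\Delta f(x)\leq E(x)$, so $A$ is saturated for $E$. By
Lemma~\ref{lem:compare}, $P\in A$. Thus no term of $\Delta f(P)$ is positive,
and $f(P)=f(P)-f(q)\leq-\Delta f(P)\leq E(P)\leq d$.

(b) Since $E$ vanishes at the inner vertices of a subdivided edge, we have
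$\Delta f\geq0$ there. This says that the $2d+1$ increments of $f$ along the
path are non-decreasing. If the central increment were positive, the last $d+1$
increments would each be at least $1$, contradicting (a). Reading the path
backwards shows that it is not negative either.

(c) If a set $A$ not containing $q$ were saturated for $E+\Delta f$, then
$f+\mathbf 1_A$ would belong to $\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\mathcal S$ contains $0$ and is finite by (a), so it has a maximal
element $f$. Let $\ell$ be the smallest length of an edge of $G$. For
$0<t<\ell/(2d)$, turn $H$ into a model of $\Gamma$ refining $G$ by giving
length $t$ to every short edge, and length $\ell_e-2dt$ to the long edge inside
$e$. Let $\phi_t(x)\in\Gamma$ be the resulting position of $x\in V(H)$, and
extend $\phi_t$ linearly to divisors. Each $x$ is reached from a vertex $v$ of
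$G$ by following $k\leq d$ short edges in some direction $\vec w$, and then
\begin{equation}\label{eq:speed}
\phi_t(x)=v+kt\,\vec w .
\end{equation}
In particular, $\phi_t(E)=E$ and $\phi_t(q)=P+t\vec u$.

Let $f_t$ be the function on $\Gamma$ which equals $tf(x)$ at $\phi_t(x)$ and
is linear on the edges of this model. Its slope along an edge from $x$ to $y$
is $f(y)-f(x)$. For a short edge this holds because the length is $t$, and for
a long edge because both numbers are zero by (b). Hence $f_t$ is a rational
function, and
\[
\phi_t(E+\Delta f)=E+\div(f_t)\sim D .
\]
By (c) and Lemma~\ref{lem:compare}, this divisor is $\phi_t(q)$-reduced.
Uniqueness gives
\begin{equation}\label{eq:main}
D_{P+t\vec u}=\phi_t(E+\Delta f).
\end{equation}
This also holds at $t=0$, with $\phi_0$ defined by~\eqref{eq:speed}. Indeed,
$\Delta f$ is the sum of the divisors
$\bigl(f(y)-f(x)\bigr)\bigl((x)-(y)\bigr)$ over the short edges $xy$, and
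$\phi_0$ identifies the two ends of a short edge, so $\phi_0(\Delta f)=0$.

The divisor $E+\Delta f$ is effective of degree $d$ and does not depend on $t$.
So \eqref{eq:speed} and \eqref{eq:main} express $\Red$ in the
form~\eqref{eq:criterion}.
\end{proof}

\section{Applications: The Local Formula and Weierstrass Points}
\label{sec:appl}

Several results of~\cite{A} use, besides Theorem~\ref{thm:main}, a formula for
$D_{P+t\vec u}$ obtained in the course of its proof. We first recover this
formula by computing the function $f$, and then apply it to Weierstrass points.

\subsection{The local formula}
We keep the notation of Section~\ref{sec:main}. Let $e=PP'$ be the edge of $G$
in the direction $\vec u$. After refining $G$, we may assume that $E(P')=0$.
The cuts saturated for $E$ are subgraphs of $G$ containing $P$, and such a cut
contains $e$ if and only if it contains $P'$. Let $Y$ be the union of those
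which do not contain $e$. If $Y$ is non-empty, it is itself a saturated cut,
because enlarging a subgraph cannot increase the out-degree of a vertex. For
the same reason, $Y$ contains every edge of $G$ whose two ends lie in $Y$.

\begin{proposition}[Amini \cite{A}]\label{prop:formula}
Let $0\leq t<\ell/(2d)$. If $Y=\emptyset$, then $D_{P+t\vec u}=D_P$. Otherwise,
put $m=E(P)-\out_Y(P)+1$, and let $(v_1,\vec w_1),\dots,(v_s,\vec w_s)$ be the
directions leaving $Y$ other than $(P,\vec u)$. Then
\[
D_{P+t\vec u}=D_P+m\bigl((P+t\vec u)-(P)\bigr)
+\sum_{i=1}^s\bigl((v_i+mt\,\vec w_i)-(v_i)\bigr).
\]
\end{proposition}

\begin{proof}
If $Y=\emptyset$, let $h=0$. Otherwise $1\leq m\leq d$, and we let
$h:V(H)\to\Z$ take the value $m$ on $Y$, the values $m,m-1,\dots,1,0,\dots,0$
along each edge of $G$ other than $e$ which leaves $Y$, and the value $0$
elsewhere. Then $\phi_t(E+\Delta h)$ is the divisor in the statement. It is
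effective, because $Y$ is saturated and by the choice of $m$. So
$h\in\mathcal S$. By \eqref{eq:main} and the maximality of $f$, it suffices to
prove $f\leq h$. We may assume $f\neq0$.

Let $Z$ be the subgraph of $G$ induced by the vertices where $f>0$. It contains
$P$ by Lemma~\ref{lem:finite}(a). Let $v$ be a vertex of $G$. By
Lemma~\ref{lem:finite}(b), no term of $\Delta f(v)$ is positive, and a term
vanishes only if $f$ is non-decreasing along the whole corresponding edge of
$G$, read from $v$. Since $E(P')=0$, all terms vanish at $P'$. Hence
$f(P')\leq f(q)=0$, and $P'\notin Z$. For $v\in Z$, each edge leaving $Z$ at
$v$ contributes at most $-1$ to $\Delta f(v)$, and $e$ contributes $-f(P)$ at
$P$. Therefore
\[
\out_Z(v)\leq E(v)\quad\text{for all }v\in Z,
\qquad f(P)+\out_Z(P)-1\leq E(P).
\]
The first inequality shows that the components of $Z$ are saturated, so
$Z\subseteq Y$ and $Y\neq\emptyset$. The second then gives $f\leq f(P)\leq m$.
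Moreover, $f$ vanishes at $q$ and at all vertices of $G$ outside $Y$. Finally,
a convex sequence of non-negative integers ending in $0$ drops by at least one
at each step until it reaches $0$, and then stays there. Hence $f\leq h$.
\end{proof}

\subsection{Weierstrass points}
If $D$ has rank $r\geq0$, then $D_P(P)\geq r$ for all $P$, by
Theorem~\ref{thm:standard} applied to $D-r(P)$. A point $P$ is
\emph{$D$-Weierstrass} if the inequality is strict. The Weierstrass points of
$\Gamma$ are those of the canonical divisor, which has rank $g-1$ on a curve of
genus $g$ by the Riemann--Roch theorem~\cite{GK,MZ}.

\begin{theorem}\label{thm:weier}
If $D$ has rank $r\geq1$, then every cycle of $\Gamma$ contains a
$D$-Weierstrass point. In particular, Weierstrass points exist whenever
$g\geq2$.
\end{theorem}

\begin{remark}
The last assertion is due to Baker~\cite{B}, and was derived from the map
$\Red$ in~\cite[Section~4]{A}. The statement about cycles is due to Amini,
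Gierczak and Richman~\cite{AGR}. We borrow from them the idea of following an
extremal slope: up to sign conventions, the number $\sigma(P)$ below is their
minimum slope.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:weier}]
Suppose that $D_P(P)=r$ for all $P$ on an oriented cycle $C$. Pick $P_0\in C$
and replace $D$ by $D_{P_0}$, so that $D\geq0$ and $D(P_0)>0$. For $P\in C$,
write $D_P=D+\div(F_P)$, and let $\sigma(P)$ and $\sigma'(P)$ be the outgoing
slopes of $F_P$ at $P$ in the forward and backward directions $\vec u$ and
$\vec u'$ of $C$. Since $D\geq0$, each component of the minimum locus of $F_P$
is saturated for $D_P$, and so contains $P$. Thus no outgoing slope of $F_P$ at
$P$ is negative, and
\[
\sigma(P)+\sigma'(P)\leq r-D(P).
\]
Now move the base point from $P$ by a small distance $t$ along $C$, in either
direction. Up to a constant, this adds to $F_P$ the corresponding function
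$f_t$. The new base point has coefficient $r\geq1$, so $Y\neq\emptyset$ and
$m=r$ in Proposition~\ref{prop:formula}. Since $f=h$, the function $f_t$ has
slope $-r$ from $P$ to the new base point, and slope $0$ just beyond it. Hence
\[
\sigma(P+t\vec u)=\sigma(P),\qquad
\sigma(P+t\vec u')=r-\sigma'(P)\geq\sigma(P)+D(P).
\]
So $\sigma$ is a step function on $C$ which never increases in the forward
direction and drops at $P_0$. This is impossible on a cycle.
\end{proof}

\end{document}
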